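# A short proof of the sharp generator bound for transitive permutation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracey proved that a transitive permutation group of degree $n\ge2$ can be generated by at most $\frac{\sqrt3}{2}n/\sqrt{\log_2 n}$ elements. We give a short proof, with arithmetic that can be checked by hand. The main new ingredient is a bound for permutation $2$-groups, obtained from commutators and an inequality for three antichains. It replaces both the analysis of minimally transitive groups and the computer catalogues of transitive groups.

## 1. Introduction

All groups are finite, logarithms are to base $2$, and $d(G)$ is the least number of generators of $G$. Put
$$f(n)=\frac{\sqrt3}{2}\cdot\frac{n}{\sqrt{\log n}}.$$

**Theorem 1 (Tracey).** *If $G$ is a transitive permutation group of degree $n\ge 2$, then $d(G)\le\lfloor f(n)\rfloor$.*

The constant is best possible, as $D_8\circ D_8$ of degree $8$ needs $4=f(8)$ generators.

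### Previous work

A bound of order $n/\sqrt{\log n}$ was proved for nilpotent groups by Kovács and Newman [11], who also showed that this order is optimal. It was extended to soluble groups by Bryant, Kovács and Robinson [3], and to all groups by Lucchini, Menegazzo and Morigi [15]. Tracey [17] proved Theorem 1 apart from certain groups of degrees $5\cdot2^e$ ($17\le e\le26$) and $15\cdot 2^e$ ($15\le e\le35$). He removed these exceptions in [18].

To my knowledge, [17] and [18] together form the only previous proof. It classifies the subgroups of index $2^x3^y5^z$ ($y,z\le1$) in simple groups and analyses minimally transitive groups of those degrees. It then tabulates orbit lengths of soluble subgroups and evaluates the resulting bounds case by case. It also uses the catalogues of transitive groups of degree at most $32$ (see [4]) and of the $195\,826\,352$ groups of degree $48$ [9].

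### What is new

The proof below covers all degrees. It uses none of that material and no result of [17] or [18]. Its main ingredient is the following.

**Theorem 2.** *Let $P$ be a permutation $2$-group of degree $n$ whose orbits all have length at least $2^e$, where $e\ge4$. Then $d(P)\le 3n/(4\sqrt e)$.*

Applying Sperner's theorem separately to each layer of $P$ gives the asymptotic constant $\sqrt{2/\pi}>3/4$. We observe that commutators prevent two consecutive layers from both being near Sperner's bound. The saving is enough to settle the difficult degrees inside a Sylow $2$-subgroup, even though that subgroup may be intransitive.

A second simplification is a cocycle count (Lemma 7). It justifies the passage to the Sylow subgroup, and it treats all affine actions on a block at once.

### Quoted results

Write $[k]=\{1,\dots,k\}$ and $w_k=\binom{k}{\lfloor k/2\rfloor}$. Beyond textbook facts, we use three results.

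**(A)** (de Bruijn–Tengbergen–Kruyswijk [2], Anderson [1].) An antichain in $\{0,\dots,p-1\}^k$, ordered entrywise, has at most $p^kw_m/2^m$ elements, where $m=k(p-1)$. For $p=2$ this is Sperner's theorem.

**(B)** (Lucchini [14].) If $N$ is a minimal normal subgroup of $G$, then $d(G)\le\max\{2,d(G/N)+1\}$. In particular, simple groups are $2$-generated.

**(C)** (Glasby–Praeger–Rosa–Verret [7, Theorem 1.5].) A primitive group of degree $r$ with no nontrivial abelian normal subgroup has composition length at most $\frac{10}{3\log5}\log r-\frac43$. This is less than $1.44\log r-\frac43$.

Results (B) and (C) depend on the classification of finite simple groups, as does the earlier proof. They are needed only for minimal blocks of size at least $3$.

### Elementary facts

Let $d_G(M)$ be the least number of generators of a $G$-module $M$. It is subadditive along series of submodules, and $d(G)\le d(G/M)+d_G(M)$ if $M$ is an abelian normal subgroup. If $P$ is a $p$-group and $M$ is an $\mathbb F_pP$-module, then $d_P(M)=\dim M/[M,P]$.

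In a transitive action of degree $s$, every orbit of a Sylow $p$-subgroup has length divisible by the $p$-part $s_p$ of $s$. Finally,
$$w_k\le \frac{2^k}{\sqrt{1+3k/2}}. \tag{1}$$
For even $k$ this follows by induction from $\left(\frac{2m+1}{2m+2}\right)^2\le\frac{3m+1}{3m+4}$. For odd $k$, use $w_k=w_{k+1}/2$.

## 2. Leading monomials

The use of antichains to bound generator numbers goes back to [11, 3]. We develop it in Kaloujnine's polynomial coordinates [10], because these also keep track of commutators.

Let a $p$-group $P$ act transitively on a set $\Omega$ of size $p^k$. We can identify $\Omega$ with $\mathbb F_p^k$, with coordinate functions $x_1,\dots,x_k$, so that:

- for each $g\in P$ we have $x_j\circ g=x_j+u_j(g)$, where $u_j(g)$ is a function of $x_1,\dots,x_{j-1}$;
- for each $i$, some $z_i\in P$ has $u_1=\dots=u_{i-1}=0$ and $u_i=1$.

Indeed, let $z_k$ induce a central element of order $p$ in $P^\Omega$. It has no fixed points. Choose $x_1,\dots,x_{k-1}$ inductively on the set of its cycles, and choose $x_k$ with $x_k\circ z_k=x_k+1$. Then $x_k\circ g-x_k$ is constant on each cycle, as required.

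The module $\mathbb F_p^\Omega$ of functions on $\Omega$ has as a basis the monomials $x^\beta$ with $\beta\in\{0,\dots,p-1\}^k$. Order them lexicographically, with $x_k$ most significant. For $h\ne0$, let $\operatorname{lead}(h)$ be the exponent vector of the greatest monomial in $h$. Let $\varepsilon_i$ be the $i$th unit vector.

**Lemma 3.** *Suppose that $g\in P$ has $u_1=\dots=u_{i-1}=0\neq u_i$. Let $\alpha=\operatorname{lead}(u_i)$ and $\beta=\operatorname{lead}(h)$. If $\beta_i>0$ and all entries of $\alpha+\beta$ are less than $p$, then*
$$\operatorname{lead}(h\circ g-h)=\alpha+\beta-\varepsilon_i .$$

*Proof.* Note that reducing a monomial by $x_j^p=x_j$ makes it smaller. Write $h=\sum h_\mu\mu$, where $\mu$ runs over the monomials in $x_{i+1},\dots,x_k$ and each $h_\mu$ is a function of $x_1,\dots,x_i$. Written in the same form, $\mu\circ g-\mu$ involves only monomials smaller than $\mu$. So if $\mu$ is greatest with $h_\mu\ne0$, then
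$$h\circ g-h=(h_\mu\circ g-h_\mu)\mu+\text{terms with smaller }\mu.$$
Let $c\,x_i^{\beta_i}$ be the top term of $h_\mu$ as a polynomial in $x_i$, so that $c$ is a function of $x_1,\dots,x_{i-1}$. Then
$$h_\mu\circ g-h_\mu=\beta_i\,c\,u_i\,x_i^{\beta_i-1}+\text{lower powers of }x_i.$$
By hypothesis, the product of the leading monomials of $c$ and $u_i$ needs no reduction. It is therefore the leading monomial of $cu_i$. ∎

For a submodule $M\le\mathbb F_p^\Omega$, put
$$L(M)=\{\operatorname{lead}(h):0\ne h\in M\},\qquad \mathcal E(M)=L(M)\setminus L([M,P]).$$
By Gaussian elimination $|L(M)|=\dim M$, so $|\mathcal E(M)|=d_P(M)$. Repeated use of Lemma 3 with the elements $z_i$ gives:
$$\text{if }\beta\in L(M),\ \gamma\le\beta\text{ entrywise and }\gamma\ne\beta,\text{ then }\gamma\in L([M,P]). \tag{2}$$
Thus $\mathcal E(M)$ is an antichain. Since $k(p-1)\ge\log|\Omega|$, (A) and (1) give
$$d_P(M)\le\frac{|\Omega|}{\sqrt{1+\frac32\log|\Omega|}}. \tag{3}$$

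The next lemma is a simple version of the bounds for induced modules in [15, 17]. Put
$$W(s)=\frac{s}{\sqrt{\log 2s}}.$$

**Lemma 4.** *Let $U$ be an $\mathbb F_pG$-module that is the direct sum of $s$ subspaces of dimension $a$, permuted transitively by $G$. Let $M$ be a submodule. Then:*

1. *$d_G(M)\le as/\ell$ for every prime power $\ell$ dividing $s$ and coprime to $p$;*
2. *$d_G(M)\le a\lfloor W(s)\rfloor$.*

*Proof.* 1. Let $Q$ be a Sylow subgroup for the prime dividing $\ell$. It has at most $s/\ell$ orbits on the summands, so $d_Q(U)\le as/\ell$. By Maschke's theorem, $M$ is a quotient of $U$ as a $Q$-module.

2. Let $P$ be a Sylow $p$-subgroup. In one summand from each $P$-orbit, choose a complete flag fixed by the stabilizer in $P$ of that summand. The stabilizer acts trivially on the factors. Translating these flags gives a $P$-series of $U$ with factors $\mathbb F_p^\Omega$, where each $P$-orbit $\Omega$ on the summands occurs $a$ times. Intersecting with $M$ and using (3), we get
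$$d_G(M)\le a\left\lfloor \frac{s}{\sqrt{1+\frac32\log s_p}}\right\rfloor .$$
This suffices if $s_p\ge s^{2/3}$. Otherwise, let $\ell$ be the largest prime power dividing $s/s_p$. Then $s^{1/3}<s/s_p\le\ell!$. Since $3\log j\le2j-1$ for all integers $j\geq2$, we have $\log2s<1+3\log\ell!\le\ell^2$. Now use part 1. ∎

## 3. Permutation 2-groups

We need an inequality for three antichains, which we prove by Lubell's method [12]. For related inequalities, see [5].

For $k\ge2$, let $m\ge 1$ be the integer nearest to $k/3$, and put
$$t_k=2w_k+\binom{k}{m-1}.$$
As $k\ge3m-1$, we have $\binom k{m-1}\le\frac12\binom km$, so $t_k\le\frac52w_k$. The values $t_3,\dots,t_9$ are $7,13,25,46,77,168,288$.

**Lemma 5.** *Let $\mathcal A_1,\mathcal A_2,\mathcal A_3$ be antichains of subsets of $[k]$, where $k\ge2$. Suppose that $\alpha_1\cup\alpha_2\cup\alpha_3\ne[k]$ for all choices of $\alpha_i\in\mathcal A_i$. Then $|\mathcal A_1|+|\mathcal A_2|+|\mathcal A_3|\le t_k$.*

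*Proof.* Choose three orderings of $[k]$ so that each element is among the first $m$ in some ordering. If $k=3m+1$, allow one exceptional element, placed in position $m+1$ in all three. Apply the same uniformly random permutation of $[k]$ to the three orderings.

At most one initial segment $\alpha_i$ of the $i$th ordering lies in $\mathcal A_i$. Put $Y_i=\binom{k}{|\alpha_i|}$ if there is one, and $Y_i=0$ otherwise. A given set of size $j$ is an initial segment with probability $1/\binom kj$, so $Y_i$ has expectation $|\mathcal A_i|$. It therefore suffices to show that $Y_1+Y_2+Y_3\le t_k$ always.

This is clear if some $Y_i=0$. Otherwise some element lies in none of $\alpha_1,\alpha_2,\alpha_3$. If it is not the exceptional element, then some $|\alpha_i|\le m-1$, and the sum is at most $t_k$. If it is exceptional, then $k=3m+1$ and all $|\alpha_i|\le m$. The sum is then at most $3\binom km\le2\binom k{m+1}\le t_k$. ∎

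**Proposition 6.** *Let $N$ be a normal subgroup of a transitive permutation $2$-group $P$ of degree $2^k$, where $k\ge4$. Then $N$ has a $P$-invariant series with elementary abelian factors $M_1,\dots,M_k$ such that*
$$\sum_{j=1}^k d_P(M_j)\le\frac34\cdot\frac{2^k}{\sqrt k}.$$

*Proof.* Use the coordinates of Section 2, and identify exponent vectors with subsets of $[k]$. Let $N_j$ consist of the elements of $N$ with $u_1=\dots=u_{j-1}=0$. The map $g\mapsto u_j(g)$ is a homomorphism from $N_j$ to $\mathbb F_2^\Omega$ with kernel $N_{j+1}$. It carries conjugation by $P$ to the natural action on functions.

Let $M_j$ be its image. Put $\mathcal E_j=\mathcal E(M_j)$, an antichain of subsets of $[j-1]$, and put $b_j=|\mathcal E_j|=d_P(M_j)$. The key property is:

> $(*)$ If $i<j$, $\alpha\in\mathcal E_i$, $\beta\in\mathcal E_j$ and $i\in\beta$, then no member of $\mathcal E_j$ is contained in $(\alpha\cup\beta)\setminus\{i\}$.

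To see this, choose $g\in N_i$ with $\operatorname{lead}(u_i(g))=\alpha$. By (2), some $h\in M_j$ has $\operatorname{lead}(h)=\beta\setminus\alpha$, and this set contains $i$. Lemma 3 shows that $(\alpha\cup\beta)\setminus\{i\}$ lies in $L([M_j,P])$. By (2), so do all its subsets. This proves $(*)$.

Take $i=j-1$, where $j\ge4$. By $(*)$, Lemma 5 applies to the following three antichains of subsets of $[j-2]$:
$$\mathcal E_{i},\qquad\{\beta\setminus\{i\}:\beta\in\mathcal E_j,\ i\in\beta\},\qquad\{[j-2]\setminus\gamma:\gamma\in\mathcal E_j,\ i\notin\gamma\}.$$
Hence
$$b_{j-1}+b_j\le t_{j-2}. \tag{4}$$
Put $B_j=b_1+\dots+b_j$. We show that $B_j\le\frac34\,2^j/\sqrt j$ for $4\le j\le k$.

*First, $B_4\le6$ and $B_5\le10$.* By Sperner's theorem, $b_1,b_2\le1$, $b_3\le2$ and $b_4\le3$. If $b_3\le1$, then $B_4\le3+3$ and $B_5\le3+t_3=10$.

If $b_3=2$, then $\{1\}\in\mathcal E_3$. Split $\mathcal E_5$ in two according to whether a member contains $4$, and then delete $4$. The two resulting families and $\mathcal E_4$ are antichains of subsets of $[3]$. By $(*)$ with $\alpha=\{1\}$ and $i=3$, none of them contains both $\{3\}$ and $\{1\}$, or both $\{2,3\}$ and $\{1,2\}$. An antichain of three subsets of $[3]$ consists of all singletons or all pairs, so each of our families has at most two members. Thus $B_4\le4+2$ and $B_5\le6+4$.

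*Next, (4) gives the following bounds.*

| $j$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|
| bound on $B_j$ | 6 | 10 | 19 | 35 | 65 | 112 | 233 | 400 |
| $\lfloor\frac34\,2^j/\sqrt j\rfloor$ | 6 | 10 | 19 | 36 | 67 | 128 | 242 | 463 |

*Finally, let $j\ge12$.* We have $B_j\le B_{j-2}+\frac52w_{j-2}$. By induction and (1),
$$\frac{B_j\sqrt j}{2^j}\le\frac3{16}\sqrt{\frac j{j-2}}+\frac58\sqrt{\frac{2j}{3j-4}}\le\frac3{16}\sqrt{\frac65}+\frac58\sqrt{\frac34}<0.747 .\qquad∎$$

*Proof of Theorem 2.* Let $\Omega_1,\Omega_2,\dots$ be the orbits. Let $P_i$ be the pointwise stabilizer of $\Omega_1\cup\dots\cup\Omega_i$, with $P_0=P$. Then $P_{i-1}/P_i$ is $P$-isomorphic to a normal subgroup of $P^{\Omega_i}$. By Proposition 6,
$$d(P/P_i)\le d(P/P_{i-1})+\frac{3|\Omega_i|}{4\sqrt e}.$$
Sum over $i$. ∎

## 4. Abelian normal subgroups

The next lemma uses Gaschütz's method of counting complements [6]. Its first part is an elementary relative of the theorem of Guralnick [8] and Lucchini [13] that bounds $d(G)$ in terms of Sylow subgroups. We write $A^Y$ for the fixed points of $Y$ on a module $A$, and $Z^1$ for the group of $1$-cocycles.

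**Lemma 7.** *Let $N$ be an elementary abelian normal $p$-subgroup of $G$ with $d(G)>d(G/N)$.*

1. *If $p=2$ and $P$ is a Sylow $2$-subgroup of $G$, then $d(G)\le d(P)$.*
2. *Suppose that $X/N$ is a minimal normal subgroup of $G/N$, and that $N$ has no trivial composition factor as an $X$-module. Then $d(G)\le d_G(N)+2$.*

*Proof.* Put $m=d(G)-1$. Among the normal subgroups of $G$ contained in $N$, choose $N_0$ maximal with $d(G/N_0)>m$. Then $N_0\ne N$. Let $A\le N/N_0$ be a minimal normal subgroup of $\bar G=G/N_0$.

The group $\bar G/A$ has a generating $m$-tuple. Each of its $|A|^m$ lifts to $\bar G$ generates a proper supplement to $A$, which is a complement because $A$ is abelian and minimal normal. Different lifts give different complements. Hence
$$\bar G=A\rtimes H,\qquad |Z^1(H,A)|\ge|A|^m. \tag{5}$$

*Part 1.* Let $Q$ be a Sylow $2$-subgroup of $H$. Then
$$d(P)\ge d(A\rtimes Q)=d(Q)+\dim A/[A,Q].$$
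Restriction $H^1(H,A)\to H^1(Q,A)$ is injective. So a cocycle on $H$ that vanishes on $Q$ is the coboundary of an element of $A^Q$. A cocycle on $Q$ is determined by its values on generators, so (5) gives
$$|A|^m\le|A|^{d(Q)}\,|A^Q:A^H|.$$
If $|A^Q:A^H|<|A|$, then $m\le d(Q)\le d(P)-1$. Otherwise $Q$ acts trivially on $A$ and $H$ does not. Since $p=2$, this forces $\dim A/[A,Q]=\dim A\ge2$. Then $m\le d(Q)+1\le d(P)-1$.

*Part 2.* A cocycle that vanishes on a normal subgroup $Y$ takes its values in the fixed points of $Y$. So if $Y$ has no nonzero fixed points, restriction of cocycles to $Y$ is injective.

By Clifford's theorem and the hypothesis, $A$ is a direct sum of nontrivial irreducible $X/N$-modules $B$. The group $X/N$ is a direct product of simple groups. For each $B$, some simple factor $T$ acts nontrivially, so $B^T=0$. As $d(T)\le2$, we get $|Z^1(X/N,B)|\le|B|^2$. Since also $A^X=0$,
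$$|Z^1(G/N,A)|\le|Z^1(X/N,A)|\le|A|^2.$$
A cocycle on $G$ restricts to a $G$-homomorphism $N\to A$, and there are at most $|A|^{d_G(N)}$ of these. Therefore $|Z^1(G,A)|\le|A|^{d_G(N)+2}$.

On the other hand, the projection $A\rtimes H\to A$ is a cocycle not inflated from $H$. So $|Z^1(G,A)|>|A|^m$ by (5), and $m<d_G(N)+2$. ∎

## 5. Proof of Theorem 1

The function $f$ is increasing for $n\ge2$. Moreover,
$$f(n)\ge2.1\log n-2.3\qquad(n\ge8). \tag{6}$$
Indeed, equality holds at $n=8$, and for $y\ge3$ the derivative of $f(2^y)$ is $f(2^y)\left(\ln2-\frac1{2y}\right)\ge4\left(\ln2-\frac16\right)>2.1$.

Suppose that $G$ is a counterexample of least degree $n$, so that $d(G)>f(n)$. The transitive group of degree $2$ is cyclic. Those of degrees $3,4,5$ are
$$C_3,\ S_3;\qquad C_4,\ C_2^2,\ D_8,\ A_4,\ S_4;\qquad C_5,\ D_{10},\ \mathrm{AGL}_1(5),\ A_5,\ S_5.$$
All are $2$-generated, and $f(3)>2$. So $n\ge6$.

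Choose a minimal block $\Delta$ of size $r>1$, taking the whole set if $G$ is primitive. Put $s=n/r$. Let $K$ be the kernel of the action on the $s$ translates of $\Delta$, and put $S=G/K$. If $s\ge2$, then $d(S)\le f(s)$ by the choice of $n$.

### Blocks of size 2

Let $r=2$, and write $n=2^ev$ with $v$ odd. Here $K$ is a submodule of the permutation module $\mathbb F_2^s$, and $d(G)>d(S)$. By Lemma 7(1), $d(G)\le d(P)$ for a Sylow $2$-subgroup $P$. All orbits of $P$ have length at least $2^e$.

If $e\ge4$ and $e\ge3\log v$, then $e\ge\frac34\log n$. Theorem 2 gives
$$d(G)\le\frac{3n}{4\sqrt e}\le f(n),$$
a contradiction. So $e\le3$ or $e<3\log v$. We now use $d(G)\le d(S)+d_G(K)$ and Lemma 4.

*If $v=1$,* then $n=8$ and $d(G)\le2+\lfloor W(4)\rfloor=4=f(8)$.

*If $v=3$,* then $n\in\{6,12,24,48\}$. The values of $\lfloor f\rfloor$ at $3,6,12,24,48$ are $2,3,5,9,17$. Hence $d(G)\le\lfloor f(n/2)\rfloor+n/6=\lfloor f(n)\rfloor$.

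*If $v\ge5$,* put $y=\log n$, so that $3<y<4\log v$. The largest prime power $\ell$ dividing $v$ is at least $5$, and $v$ is at most the product $3\cdot5\cdots\ell$ of the odd numbers up to $\ell$. Thus
$$y+3<4\log(3\cdot5\cdots\ell)+3\le\tfrac34\ell^2.$$
The last inequality holds for $\ell=5$, as $4\log15+3<18.7$. It follows for larger odd $\ell$ by induction, since $4\log\ell\le3(\ell-1)$. Also, as $y>3$,
$$\left(\frac1{\sqrt{y-1}}+\frac1{\sqrt{y+3}}\right)^2\le\frac2{y-1}+\frac2{y+3}\le\frac4y.$$
Therefore
$$d(G)\le f(s)+\frac s\ell\le\frac{\sqrt3}2\,s\left(\frac1{\sqrt{y-1}}+\frac1{\sqrt{y+3}}\right)\le f(n).$$

Each case is a contradiction, so $r\ge3$.

### Larger blocks: a recursion

Let $R$ be the primitive group induced on $\Delta$ by its setwise stabilizer. Call $R$ *affine* if it has a nontrivial abelian normal subgroup. In that case $r$ is a power of a prime $p$, and we define $\lambda$ by $r=p^\lambda$. Otherwise let $\lambda$ be the composition length of $R$. We claim that
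$$d(G)\le\max\{2,d(S)\}+\lambda\lfloor W(s)\rfloor. \tag{7}$$

Regard a normal subgroup $V$ of $R$ as fixing every point outside $\Delta$. Conjugation by $G$ gives a well-defined copy $V_\Gamma$ on each translate $\Gamma$ of $\Delta$. The direct product $V^s=\prod_\Gamma V_\Gamma$ is normalized by $G$.

*Suppose that $R$ is affine.* Its socle $V$ is elementary abelian, regular on $\Delta$, and irreducible as an $R$-module. Put $N=G\cap V^s$. By Lemma 4, it suffices to prove
$$d(G)\le\max\{2,d(S)\}+d_G(N). \tag{8}$$
This is clear if $K=N$, so assume $K\ne N$.

The $G$-conjugates of a nontrivial element of $V$ generate $V^s$, and there are at most $s(r-1)<n$ of them. The kernel of the action of $G$ on them is $C_G(V^s)$. An element of this kernel fixes every block, and a regular abelian group is its own centralizer in the symmetric group. So the kernel is $N$. Thus $G/N$ is a nontrivial transitive group of degree less than $n$, and $d(G/N)\le f(n)<d(G)$.

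Let $X/N\le K/N$ be a minimal normal subgroup of $G/N$. Then $X$ acts nontrivially on some $V_\Gamma$, and hence on all of them. By Clifford's theorem, each $V_\Gamma$ is a direct sum of nontrivial irreducible $X$-modules. Lemma 7(2) now gives (8).

*Suppose that $R$ is not affine.* We use the standard filtration, as in [17]. Take a chief series $1=R_0<\dots<R_m=R$ and put $K_i=G\cap R_i^s$. Then $K_0=1$, $K_m=K$, and $K_i/K_{i-1}$ embeds in $(R_i/R_{i-1})^s$.

If $R_i/R_{i-1}$ is abelian of order $p^a$, then Lemma 4 gives
$$d(G/K_{i-1})\le d(G/K_i)+a\lfloor W(s)\rfloor.$$

Now let $R_i/R_{i-1}$ be nonabelian, with $K_i\ne K_{i-1}$. The projection of $K_i/K_{i-1}$ to each copy of $R_i/R_{i-1}$ is nontrivial and is normalized by the block stabilizer, so it is the whole copy. Thus $K_i/K_{i-1}$ is a subdirect product of nonabelian simple groups that $G$ permutes transitively. It is therefore a direct product of diagonal simple subgroups, also permuted transitively, and so it is a chief factor of $G$. By (B),
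$$d(G/K_{i-1})\le\max\{2,d(G/K_i)+1\}.$$
Since $W(s)\ge1$, these bounds together give (7).

### Larger blocks: the arithmetic

First let $s=1$, so that $G=R$. If $G$ is affine, then $d_G(N)=1$, and (8) gives $d(G)\le3<f(6)$. Otherwise (B) and (C) give
$$d(G)\le\lambda+1<1.44\log n-\tfrac13.$$
For $n=6,7$ this gives $d(G)\le3$, and for $n\ge8$ it gives $d(G)\le f(n)$ by (6). So $s\ge2$.

Now (7) implies $d(G)\le f(s)+\lambda W(s)$. For $s\ge3$ this holds because $f(s)>2$, and for $s=2$ because $2+\lambda\le\sqrt3+\sqrt2\,\lambda$. We therefore have a contradiction whenever
$$f(s)+\lambda W(s)\le f(rs). \tag{9}$$
This inequality is equivalent to
$$\lambda\le\frac{\sqrt3}2\left(r\sqrt{\frac{\log2s}{\log rs}}-\sqrt{\frac{\log2s}{\log s}}\right),$$
whose right side increases with $s$. So if (9) holds for one value of $s$, it holds for all larger values.

*If $r=3$,* then $\lambda=1$. Inequality (9) holds at $s=2$, since $\sqrt3+\sqrt2<3.2<f(6)$.

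*If $r\ge5$,* then $\lambda\le1.44\log r-1.3$. In the non-affine case this follows from (C). In the affine case, $\lambda=1$ for $r=5,7$, and $\lambda\le\log r$ suffices for $r\ge8$. So (9) holds at $s=2$, since by (6)
$$\sqrt3+\sqrt2\,\lambda\le2.04\log r-0.1\le2.1\log r-0.2\le f(2r).$$

*If $r=4$,* then $R$ is $A_4$ or $S_4$, and $\lambda=2$. Inequality (9) holds at $s=6$, since $f(6)+2W(6)<9.6<f(24)$. For $s=2,3$, (7) gives $d(G)\le4=f(8)$. For $s=4,5$, it gives $d(G)\le6<f(16)$.

In every case $d(G)\le f(n)$. This contradiction proves Theorem 1. ∎
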